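# Polygon cohomology is Hochschild homology: a proof by one chain homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki proved that the graph cohomology of a polygon agrees with Hochschild homology in a range of degrees. We give a short, self-contained proof from one chain homotopy: cut the first edge and insert a 1. The proof uses no resolutions, derived functors or flatness, and the isomorphism is explicit.

## 1. The theorem and its earlier proof

Let $k$ be a commutative ring, $A$ a unital $k$-algebra, not necessarily commutative, and $M$ an $A$-bimodule. As usual, $1$ acts as the identity and $k$ acts centrally. Unadorned tensor products are over $k$.

The *Hochschild complex* $C(M)$ has $C_p(M)=M\otimes A^{\otimes p}$ and differential $b=\sum_{r=0}^p(-1)^rd_r$. The faces are

$$
d_r(m,a_1,\dots,a_p)=
\begin{cases}
(ma_1,a_2,\dots,a_p), & r=0,\\
(m,a_1,\dots,a_ra_{r+1},\dots,a_p), & 0<r<p,\\
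(a_pm,a_1,\dots,a_{p-1}), & r=p,
\end{cases}
$$

for $p\ge1$, and we set $d_0=0$ on $C_0(M)$. Its homology is $H_*(A,M)$.

The polygon $P_{n+1}$ has vertices $v_0,\dots,v_n$ and directed edges $e_t\colon v_t\to v_{t+1}$ for $0\le t\le n$, where $v_{n+1}=v_0$. Its *graph cochain complex* [HR, P] has one summand for each set $S$ of edges, placed in degree $|S|$. This summand is a tensor product over the components of the spanning subgraph with edge set $S$. The component of $v_0$ contributes $M$, and every other component contributes $A$.

The differential is the sum over all ways of adding an edge $e_t\notin S$, with sign $(-1)^{\#\{u<t\,:\,e_u\in S\}}$. An edge joining two components multiplies their factors, with the factor at its tail on the left. An edge closing the polygon acts by zero. The cohomology is denoted $\hat H^*_{A,M}(P_{n+1})$.

**Theorem 1** (Przytycki [P, Theorem 3.1]). *For $0<i\le n$,*

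$$\hat H^i_{A,M}(P_{n+1})\cong H_{n-i}(A,M).$$

*If $A$ and $M$ are graded, then $\hat H^{i,j}_{A,M}(P_{n+1})\cong H_{n-i,j}(A,M)$ for every $j$.*

### Previous work

Przytycki assumes that $A$ is free over $k$, and notes that flatness suffices. His proof, the simplest I know of in the literature, has four parts.

1. The complex of a path is exact in positive degrees. This uses induction, a deletion–contraction sequence, the Künneth formula and an analysis of the connecting map.
2. That complex is therefore a partial free resolution of $A$ over $A^e=A\otimes A^{\mathrm{op}}$.
3. Hochschild homology is $\operatorname{Tor}^{A^e}(M,A)$ by the bar resolution, and Tor is independent of the resolution.
4. Tensoring the path complex with $M$ over $A^e$ gives the polygon complex, apart from its last term.

Turner and Wagner [TW] and Caputi, Collari and Di Trani [CCD] obtain their polygon theorems by reduction to Przytycki's.

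A second, heavier route is available through simplicial homotopy theory. It combines the Dold–Kan correspondence with the cofinality theorem relating punctured cubes to the truncated simplex category ([S, §6], [Lu, §1.2.4]).

### What is new

The contribution is a direct proof, given in §3, which uses none of the four parts above and no simplicial homotopy theory. It needs only two general facts:

- Chain homotopic maps agree on homology.
- A surjective chain map with acyclic kernel is an isomorphism on homology.

The proof works for every unital $A$ and shows that the isomorphism simply forgets which edges are missing. It also determines the omitted degree $i=0$. These refinements could be extracted from the general simplicial theory as well, but here they require no further machinery.

The ingredients have classical sources. Inserting a unit is the homotopy in the Eilenberg–Mac Lane normalization theorem ([M, VIII.6]; see also [Lo, §1.1]), and Przytycki inserts a unit to split his connecting map. The bimodule $M'$ below is the standard dimension shift $M\otimes_A\Omega^1A$; see [CQ] for $\Omega^1A$. The observation here is that, on the polygon itself, the normalization homotopy removes one edge and replaces $M$ by $M'$. We do not assume the normalization theorem, since the same calculation proves it.

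## 2. The complexes to be compared

The full edge set spans a direct summand of the polygon complex in degree $n+1$, which we discard. Label every other edge set by the indices $T=(t_0<\dots<t_p)$ of its *missing* edges. It lies in cohomological degree $n-p$.

The corresponding subgraph consists of $p+1$ arcs. Reading them in cyclic order, starting with the arc of $v_0$, identifies the summand with $C_p(M)$. Restoring the edge $e_{t_r}$ then acts by $(-1)^{t_r-r}d_r$.

For $x\in C_p(M)$, write $x[T]$ for the element $(-1)^{t_0+\dots+t_p}x$ of this summand. The polygon complex becomes

$$
K^n_p(M)=\bigoplus_{0\le t_0<\dots<t_p\le n}C_p(M)[t_0,\dots,t_p],
\qquad
\partial\bigl(x[T]\bigr)=\sum_{r=0}^p(-1)^r(d_rx)[T\setminus t_r].
$$

Thus $\hat H^i_{A,M}(P_{n+1})=H_{n-i}(K^n(M))$ for $0\le i\le n$. Erasing the label, $x[T]\mapsto x$, is a chain map

$$\varepsilon\colon K^n(M)\to C(M).$$

Let $D(M)\subset C(M)$ be spanned by the tensors in which some $a_r$ equals $1$. It is a subcomplex: on such a tensor the faces $d_{r-1}$ and $d_r$ cancel in $b$, and the other faces keep the entry $1$. The quotient $\bar C(M)$ is the *normalized complex*, with

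$$\bar C_p(M)=M\otimes\bar A^{\otimes p},\qquad \bar A=A/k1.$$

Write $\bar C_{\le n}(M)$ for its subcomplex in degrees at most $n$. Let $Z^n(M)$ be the kernel of the surjective chain map

$$K^n(M)\to\bar C_{\le n}(M),\qquad x[T]\mapsto\bar x.$$

## 3. The proof

**Proposition 2.** *For every bimodule $M$ and every $n\ge0$, the complexes $Z^n(M)$ and $D(M)$ are acyclic.*

**Proof.** *Step 1: cut the first edge and insert a 1.* Put

$$s(m,a_1,\dots,a_p)=(m,1,a_1,\dots,a_p).$$

On $C_p(M)$ we have $d_0s=d_1s=\mathrm{id}$, and $d_{r+1}s=sd_r$ for $1\le r\le p$. Define

$$
h\bigl(x[T]\bigr)=
\begin{cases}
(sx)[0,T], & t_0>0,\\
0, & t_0=0.
\end{cases}
$$

We claim that the chain map $\pi=\mathrm{id}-\partial h-h\partial$ is given by

$$\pi\bigl(x[t_0,t_1,\dots,t_p]\bigr)=(x-sd_0x)[0,t_1,\dots,t_p].\tag{1}$$

If $t_0=0$, then $h$ kills $x[T]$ and all its faces except the zeroth, which it sends to $(sd_0x)[T]$. This gives (1). If $t_0>0$, then (1) follows by adding the two lines

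$$
\begin{aligned}
\partial h\bigl(x[T]\bigr)&=x[T]-x[0,T\setminus t_0]-\sum_{r=1}^p(-1)^r(sd_rx)[0,T\setminus t_r],\\
h\partial\bigl(x[T]\bigr)&=(sd_0x)[0,T\setminus t_0]+\sum_{r=1}^p(-1)^r(sd_rx)[0,T\setminus t_r].
\end{aligned}
$$

Since $d_0(x-sd_0x)=0$, formula (1) shows that $\pi$ is a projection onto the subcomplex

$$K'=\operatorname{span}\{\,x[0,t_1,\dots,t_p] : d_0x=0\,\}.$$

The homotopy $h$ inserts a $1$, so it takes values in $Z^n(M)$. Hence $h$ and $\pi$ restrict to $Z^n(M)$ and give a homotopy equivalence

$$Z^n(M)\simeq Z^n(M)\cap K'.\tag{2}$$

With the labels erased, the same two lines give $bs+sb=sd_0$. As $s$ takes values in $D(M)$, the projection $\mathrm{id}-sd_0$ likewise gives

$$D(M)\simeq D(M)\cap\ker d_0.\tag{3}$$

The right sides of (2) and (3) vanish in degree $0$, because $K'_0=M[0]$ and $C_0(M)=M$ both map isomorphically to $\bar C_0(M)$.

*Step 2: recognize what remains.* Let

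$$M'=\ker(d_0\colon M\otimes A\to M),$$

a bimodule under $a(m\otimes a_1)a'=am\otimes a_1a'$. Since $d_0s=\mathrm{id}$, we have $M\otimes A=M'\oplus(M\otimes1)$ as $k$-modules. In particular, $M'$ maps isomorphically onto $M\otimes\bar A$. For $p\ge1$, tensoring this splitting gives identifications

$$
\ker\bigl(d_0|_{C_p(M)}\bigr)=C_{p-1}(M'),
\qquad
\bar C_p(M)\cong\bar C_{p-1}(M'),
$$

compatible with the maps $x\mapsto\bar x$. They regard the first two tensor factors as a single factor. For $p\ge2$, the faces $d_1,\dots,d_p$ therefore become the faces $d_0,\dots,d_{p-1}$ of $C_{p-1}(M')$.

For $n\ge1$, relabel $[0,t_1,\dots,t_p]$ as $[t_1-1,\dots,t_p-1]$. The right sides of (2) and (3) are then exactly $Z^{n-1}(M')$ and $D(M')$, with degrees raised by one and differentials negated. Hence

$$
H_p(Z^n(M))\cong H_{p-1}(Z^{n-1}(M')),
\qquad
H_p(D(M))\cong H_{p-1}(D(M')).
$$

For every bimodule $M$ we have $Z^0(M)=0$ and $D_0(M)=0$. The proposition follows by induction on $n$ in the first formula and on $p$ in the second. ∎

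**Proof of Theorem 1.** Let $p=n-i$, so that $0\le p<n$. By Proposition 2, the two quotient maps induce isomorphisms

$$
H_p(K^n(M))\xrightarrow{\ \cong\ }H_p(\bar C_{\le n}(M))=H_p(\bar C(M))\xleftarrow{\ \cong\ }H_p(C(M)).
$$

The first quotient map is $\varepsilon$ followed by the second. So $\varepsilon$ induces an isomorphism $\hat H^i_{A,M}(P_{n+1})\cong H_{n-i}(A,M)$. When $A$ and $M$ are graded, $\varepsilon$ preserves the internal degree, which proves the graded statement. ∎

## 4. The remaining degree

Proposition 2 also applies in degree $p=n$, where the truncated complex has no boundaries. This gives the following.

**Corollary 3.** *For $n\ge1$,*

$$
\hat H^0_{A,M}(P_{n+1})\cong
\ker\bigl(b\colon M\otimes\bar A^{\otimes n}\to M\otimes\bar A^{\otimes(n-1)}\bigr).
$$

For example, let $A=M=\mathbb Z[x]/(x^2)$ and $n=2$. Then $\bar C_{\le2}(M)$ is

$$A\xrightarrow{\,2x\,}A\xrightarrow{\,0\,}A.$$

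So the triangle has $\hat H^0\cong\mathbb Z$, $\hat H^1\cong\mathbb Z\oplus\mathbb Z/2$ and $\hat H^2\cong A$.
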